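\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\supp}{{\mathrm{supp}}\,}
\newcommand{\sgn}{{\mathrm{sgn}}}
\newcommand{\cl}{{\mathrm{cl}}}
\renewcommand{\Re}{\mathrm{Re} \, }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Gap Labeling for Lee-Yang Zeros in Arbitrary Dimension]{Gap Labeling for the Lee-Yang Zeros of Dynamically Defined Ising Models in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


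\begin{abstract}
We consider ferromagnetic Ising models on $\Z^d$ whose couplings are generated by a continuous action of $\Z^d$ on a compact space. We prove a gap labeling theorem for their Lee-Yang zeros in every dimension and at every temperature. For $d \le 3$, the integrated density of zeros in any gap lies in the Schwartzman group of the action. For $d \ge 4$, the same holds after multiplication by an integer that depends only on $d$. In particular, for Ising models on two- and three-dimensional quasicrystals, every gap label is an integer combination of patch frequencies. The theorem was known for $d = 1$, where the zeros are eigenvalues of CMV matrices. Our proof uses no operator. It relies on Ising models on punctured immersed manifolds and on framed bordism.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

This paper is concerned with the gaps in the distribution of Lee-Yang zeros of aperiodic ferromagnets. Numerical work on Ising chains led Baake, Grimm, and Pisani \cite{BGP95} to ask whether such gaps obey a labeling rule like the one for Schr\"odinger operators; see also \cite{BG01}. For nearest-neighbor chains the answer is yes. The zeros are eigenvalues of CMV matrices \cite{DMY13}, and Damanik, Fillman, Lukic, and Yessen \cite{DFLY15} pointed out that the gap labeling theorem of Geronimo and Johnson \cite{GJ96} therefore applies to them. This was worked out in detail by Damanik, Embree, and Fillman \cite{DEF22}. The argument depends entirely on $2 \times 2$ transfer matrices. In two or more dimensions, where the Ising model has a phase transition and where real quasicrystals live, no reduction to an operator of this kind is known. We will show that the gap labeling theorem holds there nevertheless.

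We first describe the model. Let $T$ be a continuous action of $\Z^d$ on a compact metric space $\Omega$, and let $\PP$ be an ergodic probability measure with $\supp \PP = \Omega$. Fix a range $R \ge 1$ and put $E = \{ e \in \Z^d : 0 < |e|_\infty \le R \}$. Given continuous sampling functions $f_e : \Omega \to [0,\infty)$ with $f_{-e} \circ T^e = f_e$, define the couplings
$$
J_{x,x+e}(\omega) = f_e(T^x \omega), \quad x \in \Z^d, \; e \in E.
$$
All other couplings vanish, and the inverse temperature is absorbed into $f$. Up to a non-vanishing factor, the partition function on a finite set $\Lambda \subset \Z^d$ in a magnetic field $H$ is
$$
Z_{\Lambda,\omega}(z) = \sum_{S \subseteq \Lambda} z^{|S|} \exp \Big( -2 \sum_{x \in S, \, y \in \Lambda \setminus S} J_{xy}(\omega) \Big), \quad z = e^{-2H}.
$$
Its zeros lie on the unit circle $\partial \D$ by the theorem of Lee and Yang \cite{LY52}. As $\Lambda$ runs through the cubes $[-L,L]^d$, the normalized zero counting measures converge almost surely to a non-random probability measure $\nu$. The \emph{integrated density of zeros} is
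$$
N(\theta) = \nu ( \{ e^{is} : 0 < s < \theta \} ), \quad 0 < \theta < 2\pi,
$$
and its values at points $e^{i\theta} \notin \supp \nu$ are the \emph{gap labels}.

The group that will contain the labels depends only on the base dynamics. Let $\widehat\Omega = (\Omega \times \R^d)/\Z^d$ be the suspension. Every class in the \v{C}ech cohomology group $\check H^d(\widehat\Omega,\Z)$ has the form $\pi^* c$, where $c$ is an integral class on an open subset of a Euclidean space and $\pi$ is a continuous map into that set which is uniformly Lipschitz along orbits. If the closed $d$-form $\beta$ represents $c$, then
$$
\mathfrak{A}(\pi^* c) = \int_\Omega \int_{\{\omega\} \times [0,1]^d} \pi^* \beta \; d\PP(\omega)
$$
defines the asymptotic cycle of Schwartzman \cite{S57} and Ruelle and Sullivan \cite{RS75}. We call its range
$$
\mathfrak{M} = \mathfrak{A} \big( \check H^d(\widehat\Omega,\Z) \big)
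$$
the \emph{Schwartzman group}. It is a countable subgroup of $\R$. If $\Omega$ is totally disconnected, then $\mathfrak{M}$ is the frequency module, that is, the group generated by the measures of the clopen subsets of $\Omega$; compare \cite[Section~4]{ADRS21}.

Put $m_1 = m_2 = m_3 = 1$. For $d \ge 4$, let $m_d$ be the product of the orders of the stable homotopy groups of spheres $\pi_1^s, \ldots, \pi_{d-1}^s$, which are finite \cite{Se53}. Our main result is the following.

\begin{theorem}\label{t.main}
For every $d \ge 1$, every choice of $f$, and every $\theta \in (0,2\pi)$ with $e^{i\theta} \notin \supp \nu$, we have
$$
m_d \, N(\theta) \in \mathfrak{M}.
$$
In particular, all gap labels belong to the Schwartzman group if $d \le 3$.
\end{theorem}

No assumption is made on the temperature, on the modulus of continuity of $f$, or on the complexity or recurrence properties of $T$. For example, in the quasi-periodic case $\Omega = \T^b$, $T^x \omega = \omega + Ax$, the group $\mathfrak{M}$ is generated by $1$ and the minors of the matrix $A$. For tilings we obtain the following statement.

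\begin{coro}\label{c.tilings}
Consider a repetitive face-to-face polyhedral tiling of $\R^d$ with finitely many tiles up to translation and with uniform patch frequencies. Place Ising spins on its vertices, with ferromagnetic couplings of finite range that are determined by the surrounding patch of some fixed radius. Then $m_d$ times any gap label is an integer combination of patch frequencies per vertex.
\end{coro}

This covers the Penrose and Ammann-Beenker tilings, as well as their icosahedral relatives in $\R^3$. Our next result shows that the group in Theorem~\ref{t.main} cannot be replaced by a smaller one for aperiodic Cantor systems in dimension $d \le 3$.

\begin{theorem}\label{t.sharp}
{\rm (a)} If $e^{i\theta} \notin \supp \nu$, then this remains true, with the same value of $N(\theta)$, under all sufficiently small uniform perturbations of $f$.

{\rm (b)} If $\Omega$ is totally disconnected and the action is free, then every element of $\mathfrak{M}$ is an integer combination of gap labels of nearest-neighbor models with strictly positive couplings.
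\end{theorem}

To our knowledge, no gap labeling theorem was previously available for Lee-Yang zeros in any dimension $d \ge 2$ with aperiodic couplings. Planar aperiodic models have been studied numerically \cite{SBG99}. Published rigorous work on $\Z^d$ has concentrated on translation invariant couplings; see \cite{BBCKK04} for low temperatures, \cite{JN24} for the first zero, and \cite{CHJR19} for a discussion of conjectures. For Schr\"odinger operators, gap labeling in higher dimensions comes from the $K$-theory of a crossed product \cite{B92, BKL01}. There, too, the published literature secures the integral statement for $d \le 3$, and in higher dimensions only up to an integer factor; see \cite{ADRS21, LRT24}. We do not know whether the factor $m_d$ is needed for the Ising model, and we have not tried to optimize it.

\bigskip

The source of the quantization is that a finite system has an integer number of zeros in any arc. The difficulty is that an aperiodic pattern cannot in general be wrapped around a torus, while a free boundary creates zeros in the gap. We proceed in three steps. In Section~\ref{s.local} we show that the zeros in a gap are localized near defects, and that distant defects hardly interact. In Section~\ref{s.manifolds} we transplant the Ising model to framed manifolds that are immersed in the pattern outside of isolated punctures. Each puncture is tuned so that the gap survives, and counting zeros then yields a homotopy invariant with integer values. In Section~\ref{s.densities} we show that any invariant of this kind is computed by a cohomology class. The results above are deduced in Section~\ref{s.labels}.

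Several ideas are adapted from other contexts. Lemma~\ref{l.agmon} plays the role of Simon's inequality \cite{Si80}. Pulling back a gapped system along an immersion and repairing the puncture is an idea of Hastings \cite{H13}, who used Kirby's torus trick to classify quantum phases. The proof of Lemma~\ref{l.puncture} is modeled on the theory of folded maps \cite{E70}. Theorem~\ref{t.density} is in the spirit of L\"uscher's description of topological densities in lattice gauge theory \cite{L99}.

\section{Local Lee-Yang Measures and Their Behavior in a Gap}\label{s.local}

A \emph{system} is a locally finite graph with a coupling $J_{xy} \ge 0$ on each edge and a phase $t_x \in \R$ at each vertex. A set of vertices is regarded as a system with the induced edges. We write $B(x,j)$ for the closed ball of radius $j$, and $A^j$ for the set of vertices within distance $j$ of a set $A$. We make $\Z^d$ into a graph by joining $x$ and $x+e$ for $e \in E$.

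For a finite system $G$ and $w \in \D^G$, put
$$
Z_G(w) = \sum_{S \subseteq G} \prod_{x \in S} w_x \cdot \exp \Big( -2 \sum_{x \in S, \, y \notin S} J_{xy} \Big), \qquad F_x(w) = 1 - 2 w_x \frac{\partial \log Z_G}{\partial w_x}.
$$
The Lee-Yang theorem \cite{LY52} states that $Z_G$ has no zeros in $\D^G$. Since $Z_G$ is affine in $w_x$, it follows that $F_x = (1 - w_x g)/(1 + w_x g)$ with $|g| \le 1$. Hence
\begin{equation}\label{e.cara}
\Re F_x > 0, \qquad |F_x| \le \frac{2}{1-|w_x|}.
\end{equation}
We write $Z_G(z)$ and $F_x(z)$ for the values at $w_v = z e^{it_v}$, $v \in G$. Then $F_x(z)$ is a Carath\'eodory function, so
$$
F_x(z) = \int \frac{\zeta + z}{\zeta - z} \, d\mu_x(\zeta)
$$
for a probability measure $\mu_x$ on $\partial \D$, which we call the \emph{local measure} at $x$.

\begin{lemma}\label{l.basic}
{\rm (a)} The measure $\sum_x \mu_x$ counts the zeros $\zeta_i$ of $Z_G(z)$, and $\prod_i (-\zeta_i) = \exp(-i \sum_x t_x)$.

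{\rm (b)} The moments of $\mu_x$ of order at most $j$ depend only on the system $B(x,j)$, and they are continuous in its couplings and phases.
\end{lemma}

\begin{proof}
(a) The product formula follows by comparing the constant and leading coefficients of $Z_G(z)$. Moreover,
$$
\sum_x F_x(z) = |G| - 2 z \frac{Z_G'(z)}{Z_G(z)} = \sum_i \frac{\zeta_i + z}{\zeta_i - z}.
$$

(b) If all variables outside a set $S$ are put equal to zero, then $Z_G$ involves only the edges that meet $S$, and it factors over the components of $S$. Thus every monomial in the Taylor series of $\log Z_G(w)$ has connected support, and its coefficient depends only on the edges meeting that support. A monomial of degree at most $j$ that contains $w_x$ is supported in $B(x,j-1)$.
\end{proof}

By part (b), local measures are also defined for infinite systems, as weak limits. Let $\mu_\omega$ be the local measure at the origin of $\Z^d$ with couplings $J(\omega)$ and zero phases. It is weakly continuous in $\omega$. Lemma~\ref{l.basic} and the ergodic theorem show that $\nu$ exists and equals $\int \mu_\omega \, d\PP(\omega)$. Since $\PP$ has full support, $\supp \mu_\omega \subseteq \supp \nu$ for \emph{every} $\omega$.

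The next inequality takes the place of the usual localization estimates for eigenfunctions.

\begin{lemma}\label{l.agmon}
Let $G$ be finite, and let $p \ge 0$ be a trigonometric polynomial of degree at most $j$. Then for every vertex $y$, we have the inequality of measures
$$
p \, \mu_y \le \Big( \int p \, d\mu_y \Big) \sum_{x \in B(y,j)} \mu_x .
$$
\end{lemma}

\begin{proof}
The discriminant of $z \mapsto Z_G(zw)$ is a polynomial in $w$. It is nonzero at $w = (s,s^2,s^3,\ldots)$ for small $s > 0$, since the zeros then have different orders of magnitude. Hence $Z_G(z)$ has simple zeros for a dense set of phases. By continuity, we may assume that this is the case.

Let $\zeta$ be a zero with $\mu_y(\{\zeta\}) > 0$. Write $B = B(y,j)$, $w^0_v = \zeta e^{it_v}$, and $a_x = w_x^0 \, \partial_x Z_G(w^0)$. Computing residues gives $\mu_x(\{\zeta\}) = a_x / \sum_v a_v$. In particular, $\sum_{x \in B} a_x \neq 0$.

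Now evaluate $F_y$ at $w_v = z e^{it_v}$ for $v \in B$ and $w_v = s w_v^0$ for $v \notin B$, where $0 < s < 1$. This is a Carath\'eodory function of $z$. A connected set that contains $y$ and leaves $B$ has more than $j$ vertices in $B$. So the Taylor coefficients of this function agree with those of $F_y(z)$ up to order $j$. As $s \to 1$, we obtain a Carath\'eodory function whose measure $\tilde\mu$ satisfies $\int p \, d\tilde\mu = \int p \, d\mu_y$. Its residue at $\zeta$ shows that
$$
\tilde\mu(\{\zeta\}) = \frac{a_y}{\sum_{x \in B} a_x} = \frac{\mu_y(\{\zeta\})}{\sum_{x \in B} \mu_x(\{\zeta\})}.
$$
The claim follows from $p(\zeta) \tilde\mu(\{\zeta\}) \le \int p \, d\tilde\mu$.
\end{proof}

From now on we fix $\theta_0 \in (0,2\pi)$ with $e^{i\theta_0} \notin \supp \nu$. Write $I(s) = \{ e^{i\theta} : |\theta - \theta_0| \le s \}$. Choose $s_0 > 0$ such that $I(3s_0)$ avoids $\supp \nu \cup \{1\}$, and put $I' = I(2s_0)$ and $I'' = I(s_0)$.

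Take a smooth non-negative function that equals $1$ on $I'$ and is supported in $I(3s_0)$. It can be approximated from above by trigonometric polynomials of degree $\rho$, with an error smaller than any power of $1/\rho$. We may therefore fix $\rho$ and a polynomial $p \ge 0$ of degree at most $\rho$ such that $p \ge 1$ on $I'$ and
$$
\int p \, d\mu_\omega \le \frac{1}{4 \, |B(0,\rho)|} \quad \text{for all } \omega \in \Omega.
$$

\begin{defi}
Let $\eta > 0$. A vertex $y$ of a system is \emph{regular} if there is a graph isomorphism from $B(y,\rho)$ to $B(0,\rho) \subset \Z^d$, sending $y$ to $0$, under which the couplings differ from $J(\omega)$ by at most $\eta$ for some $\omega \in \Omega$, and if $|t_v| \le 2\eta$ on $B(y,\rho)$.
\end{defi}

By Lemma~\ref{l.basic}(b) and compactness, we can fix $\eta \in (0,1)$ so that $\int p \, d\mu_y \le 1/(2|B(0,\rho)|)$ for all regular $y$. For such $y$, Lemma~\ref{l.agmon} gives $\mu_y(I') \le \frac12 \max_{x \in B(y,\rho)} \mu_x(I')$. By iteration, we find that in any finite system,
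\begin{equation}\label{e.decay}
\mu_y(I') \le 2^{-\lfloor j/\rho \rfloor} \quad \text{if all vertices of } B(y,j) \text{ are regular.}
\end{equation}

A defect $A$ may create zeros in the gap. We show next that a regular region around $A$ shields them from everything outside. The constants $C, c > 0$ depend only on $s_0$, $\rho$, and $\eta$, and they may change from line to line.

\begin{lemma}\label{l.shield}
Let $\ell > 2\rho$. Let $G$ and $G'$ be finite systems that contain a set $A$ whose neighborhood $A^{4\ell}$ is the same system in both. Suppose that $|t_v| \le \eta$ on $A^{4\ell}$ and that all vertices of $A^{3\ell} \setminus A$ are regular. Then for $y \in A$ and every Lipschitz function $g$ supported in $I''$,
$$
\Big| \int g \, d\mu_y - \int g \, d\mu_y' \Big| \le C \, \|g\|_{\mathrm{Lip}} \, |A^{4\ell}| \, e^{-c\ell}.
$$
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of vertices at distance exactly $2\ell$ from $A$. Let $z/|z| \in I''$ and $\delta = 1 - |z| \in (0,\frac12]$. We claim first that
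\begin{equation}\label{e.layer}
|F_x(z) - F_x'(z)| \le C \delta^{-1} e^{-c\ell} \quad \text{for } x \in \Gamma.
\end{equation}
By \eqref{e.decay}, the parts of $\mu_x$ and $\mu_x'$ in $I'$ contribute at most this amount. The remaining parts contribute a function that is analytic and locally bounded on the connected open set $\C \setminus \overline{\partial \D \setminus I'}$. This function is $O(e^{-c\ell})$ on the disk of radius $\frac12$, by Lemma~\ref{l.basic}(b) and \eqref{e.decay}. The two-constants theorem extends the bound, with a smaller $c$, to any fixed compact subset. This proves \eqref{e.layer}. The proof still applies if the phase at $y$ is changed arbitrarily and the phases on $\Gamma$ are changed by at most $\eta$.

Now let $w_y \in \D$ be a free variable. Put $w_v = u z e^{it_v}$ for $v \in \Gamma$, where $|u| \le 1$, and $w_v = z e^{it_v}$ for all other $v$. The function
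$$
K(w_y,u) = \sum_{x \in \Gamma} (F_x - F_x')
$$
is analytic, and it is bounded by $4|\Gamma|/\delta$ because of \eqref{e.cara}. For $|w_y| = |z|$ and $u = e^{is}$ with $|s| \le \eta$, it is at most $C |\Gamma| \delta^{-1} e^{-c\ell}$ by \eqref{e.layer}. Let $\mathcal{U}$ be the union of $[0,1]$ and the disk $|u| \le \frac12$. The harmonic measure of the arc $|s| \le \eta$ is bounded below on $\mathcal{U}$, so a bound of the same form holds for $u \in \mathcal{U}$. By the three circles theorem in $w_y$, it holds for $|w_y| \le |z|^{1/2}$ as well. Cauchy's estimate then gives
$$
|w_y \partial_{w_y} K| \le C |\Gamma| \delta^{-2} e^{-c\ell} \quad \text{for } |w_y| = |z|, \; u \in \mathcal{U}.
$$
By the symmetry of second derivatives of $\log Z$,
$$
u \, \partial_u (F_y - F_y') = w_y \partial_{w_y} K.
$$
At $u = 0$, each partition function splits into a factor for $A^{2\ell - 1}$ and a factor that does not involve $w_y$. Hence $F_y = F_y'$ there. We integrate over $u \in [0,1]$, using the Schwarz lemma near $u = 0$, and obtain
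$$
|F_y(z) - F_y'(z)| \le C |\Gamma| \delta^{-2} e^{-c\ell}.
$$
Finally, the Poisson integral of $g$ at radius $1-\delta$ differs from $g$ by at most $C \|g\|_{\mathrm{Lip}} \delta^{1/2}$. We integrate the last inequality against $g$ and choose $\delta = \frac12 e^{-c\ell/4}$.
\end{proof}

Let $\vartheta(\zeta)$ denote the argument of $\zeta$ in $(\theta_0 - 2\pi,\theta_0)$, and define the continuous function
$$
\varphi(\omega) = \frac12 + \frac{1}{2\pi} \int \vartheta \, d\mu_\omega .
$$
The measure $\nu$ is invariant under complex conjugation. It has no atom at $1$, because $Z_{\Lambda,\omega} \ge 1$ on $[0,1)$ implies $\int \log|\zeta - z| \, d\nu(\zeta) \ge 0$ there. Hence $\int \vartheta \, d\nu = \pi - 2\pi(1 - N(\theta_0))$, that is,
\begin{equation}\label{e.mean}
\int \varphi \, d\PP = N(\theta_0).
\end{equation}

\section{Ising Models on Punctured Manifolds}\label{s.manifolds}

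Throughout this section, $k = d+2$ and $n = d+k$. The letter $K$ denotes a constant, $r$ is a large integer, and
$$
\ell = \lfloor r/K \rfloor, \qquad \gamma = r^{-d-1}.
$$
A quantity is \emph{negligible} if it is $O(r^{-j})$ for every $j$, uniformly in all graphs under consideration. We write $\approx$ for equality up to a negligible error. The accuracy parameters $\varepsilon'$ and $\varepsilon$ below are chosen after $r$, as small as needed.

\subsection{Tuning the Punctures}

\begin{defi}\label{d.punctured}
A \emph{punctured lattice} is a finite graph with couplings, with a label $\omega(x) \in \Omega$ at each vertex, and with a partition of the vertices of degree less than $|E|$ into sets $H$, called \emph{punctures}, such that the following hold.
\begin{itemize}
\item[{\rm (a)}] Distinct punctures are more than $20\ell$ apart. Moreover, $|H^{8\ell}| \le K r^d$, and $|B(x,j)| \le K r^d (1+j)^n$ for all $x$ and $j$.
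\item[{\rm (b)}] If $j \le \ell$ and $x$ has distance greater than $j$ from all punctures, then $B(x,j)$ is isomorphic to $B(0,j) \subset \Z^d$, with $x$ sent to $0$ and with couplings that differ from $J(\omega(x))$ by at most $\varepsilon'$.
\end{itemize}
\end{defi}

We equip a punctured lattice with phases as follows. If all vertices of $H^{6\ell}$ have the same phase $\alpha$, then the zeros of the system $H^{6\ell}$ rotate rigidly with $\alpha$. There are at most $Kr^d$ of them. So for large $r$ there is an $\alpha \in [0,\eta]$ for which none of them lies in $I(3\gamma)$. We fix such an $\alpha$, depending only on the isomorphism class of $H^{6\ell}$ with its couplings, and give this phase to the vertices of $H^{6\ell}$. All remaining vertices get the phase $0$.

Let $\chi$ be a smooth function on $\partial \D$ that equals $\vartheta$ outside $I(\gamma)$ and whose $j$th derivative is $O(\gamma^{-j})$ for each $j \ge 0$. For a vertex $x$ of any system, put
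$$
\Theta_x = \frac12 + \frac{1}{2\pi} \Big( t_x + \int \chi \, d\mu_x \Big).
$$
We call $H^{8\ell}$, with its couplings, phases, and labels, the \emph{collar} of $H$. The \emph{excess} of $H$ is
$$
\E(H) = \sum_{x \in H^{7\ell}} \big( \Theta_x^{H} - \varphi(\omega(x)) \big),
$$
where $\Theta_x^H$ is computed in the system $H^{8\ell}$. It depends only on $H$ and its collar. An empty puncture has excess zero.

\begin{lemma}\label{l.tuned}
If $r$ is large and $\varepsilon'$ is small, then every punctured lattice has the following properties.
\begin{itemize}
\item[{\rm (a)}] $\sum_x \Theta_x$ is an integer.
\item[{\rm (b)}] $\Theta_x \approx \Theta_x^H$ for $x \in H^{7\ell}$, and $\Theta_x \approx \varphi(\omega(x))$ if $x$ lies in none of the sets $H^{7\ell}$.
\end{itemize}
In particular, if it has at most $Kr^d$ vertices, then
\begin{equation}\label{e.count}
\sum_x \varphi(\omega(x)) + \sum_H \E(H) \quad \text{is an integer up to a negligible error.}
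\end{equation}
\end{lemma}

\begin{proof}
All vertices at distance greater than $\rho$ from the punctures are regular.

(a) We claim that $\mu_y(I(2\gamma))$ is negligible for every $y$. If $y$ lies in none of the sets $H^{2\ell}$, this follows from \eqref{e.decay}. If $y \in H^{2\ell}$, apply Lemma~\ref{l.shield} with $A = H^{2\ell}$, $G' = H^{6\ell}$, and a bump function that equals $1$ on $I(2\gamma)$ and is supported in $I(3\gamma)$. Its integral with respect to $\mu_y'$ vanishes by the choice of $\alpha$. This proves the claim.

Approximating a smooth bump function, we find a trigonometric polynomial $0 \le p \le 2$ of degree at most $\gamma^{-2}$ that is at least $1$ on $I(\gamma)$ and negligible outside $I(2\gamma)$. Then $\int p \, d\mu_y$ is negligible, while $|B(y,\gamma^{-2})|$ is bounded by a power of $r$. Lemma~\ref{l.agmon} gives
$$
\max_y \mu_y(I(\gamma)) \le \tfrac12 \max_y \mu_y(I(\gamma)).
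$$
So there are no zeros in $I(\gamma)$, and $\chi = \vartheta$ at every zero. Now (a) follows from Lemma~\ref{l.basic}(a).

(b) Write $\chi = \chi_0 + \chi_1$, where $\chi_0$ is smooth and independent of $r$, and $\chi_1$ is bounded, supported in $I''$, and has Lipschitz norm $O(1/\gamma)$. Up to a negligible error, $\chi_0$ is a trigonometric polynomial of degree $\ell$. Its integrals are therefore compared by Lemma~\ref{l.basic}(b), provided that $\varepsilon'$ is small in terms of $r$. The integrals of $\chi_1$ are compared by Lemma~\ref{l.shield} if $x \in H^{2\ell}$. For all other $x$, they are negligible by \eqref{e.decay}, and $\int \chi_1 \, d\mu_\omega = 0$ for a suitable choice of $\chi_0$, namely one that agrees with $\vartheta$ outside $I''$.
\end{proof}

\subsection{Configurations and Manifolds}

Let $Y$ be a simplicial complex. A \emph{configuration} is a map $a$ from $\Z^n$ to the vertices of $Y$ that sends the vertex set of each unit cube to a simplex. Its restrictions to unit cubes are called \emph{tiles}. Two configurations are \emph{contiguous} if, on each unit cube, the union of their images is a simplex. By repeated reflection, every configuration agrees on any given box with a periodic one.

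We will use the following complex. Fix $q \in \{3,4\}$. If $\xi,\xi' \in (\Z/q)^d$ lie in a common translate of $\{0,1\}^d$, let $\langle \xi' - \xi \rangle$ be the representative of $\xi' - \xi$ in $\{-1,0,1\}^d$. Let $X$ be the complex with vertex set $\Omega \times (\Z/q)^d$ in which finitely many vertices $(\omega_i,\xi_i)$ form a simplex if the $\xi_i$ lie in a translate of $\{0,1\}^d$ and
$$
\mathrm{dist} \big( T^{r \langle \xi_j - \xi_i \rangle} \omega_i, \omega_j \big) < \varepsilon \quad \text{for all } i,j.
$$
Let $\Sigma$ be the complex with vertex set $\{-1,0,1\}^k \setminus \{0\}$ whose simplices are the sets contained in a closed orthant. By the nerve theorem, it is homotopy equivalent to $S^{k-1}$. Finally, let $Y$ be the join
$$
Y = (X \sqcup \{\infty\}) * \Sigma,
$$
where $\infty$ is an isolated vertex. A site $z \in \Z^n$ with $a(z) = (\omega_z,\xi_z) \in X$ is called an \emph{$X$-site}. The \emph{type} of a tile, or of a face of a tile, is obtained by forgetting the points $\omega_z$. There are finitely many types, and we work with one list of them for all $r$ and $\varepsilon$.

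Each configuration defines a manifold by the Pontryagin-Thom construction. Let $\psi_1$ be smooth and even, equal to $1$ on $[0,\frac14]$, equal to $0$ on $[\frac34,\infty)$, with $\psi_1' < 0$ on $(\frac14,\frac34)$ and $\sum_{j \in \Z} \psi_1(\cdot - j) = 1$. Put $\psi(x) = \prod_i \psi_1(x_i)$ and
$$
u_a(x) = \sum_{z \,:\, a(z) \in \Sigma} \psi(x - z) \, a(z) \in \R^k, \quad x \in \R^n.
$$
Fix $y_0 \in \R^k$, with positive entries and $\ell^1$-norm less than $1$, that is a regular value of $u_a$ for all $a$, and also for all configurations on $\Z^{n+1}$. This is possible by Sard's theorem, since there are finitely many types. At each point of $u_a^{-1}(y_0)$, positive weight is carried either by an $X$-site or by a site with value $\infty$, but not by both. Let $M(a)$ be the set of points of the first kind. It is a $d$-dimensional submanifold of $\R^n$. The derivative of $u_a$ trivializes its normal bundle and thus gives an isomorphism
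$$
TM(a) \oplus \R^k \to \R^n,
$$
which we call the \emph{framing}. We orient $M(a)$ accordingly. Near a face $e$ of the cubical grid, $M(a)$ is the product of $M_e = M(a) \cap e$ with the directions normal to $e$. This product and its framing depend only on the type of $a|_e$.

The actual model corresponds to the following configurations, which we call \emph{leaves}. Let $\varpi : \Z/4 \to \{-1,0,1\}$ take the values $0,1,0,-1$ at $0,1,2,3$, and let it act on vectors coordinatewise. For $(\omega,\xi,\xi') \in \Omega \times (\Z/q)^d \times (\Z/4)^k$ and $(z,z') \in \Z^d \times \Z^k$, put
\begin{equation}\label{e.leaf}
a(z,z') = \begin{cases} (T^{rz}\omega, \xi + z) & \text{if } \xi' + z' = 0, \\ \varpi(\xi' + z') & \text{if this vector is nonzero,} \\ \infty & \text{otherwise.} \end{cases}
\end{equation}
Then $M(a)$ is a union of positively oriented planes parallel to $\R^d$, one for each $z'$ with $\xi' + z' = 0$.

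A \emph{development} $D$ of $M(a)$ is a family of smooth maps $D_z$ to $\R^d$, one for each $X$-site $z$, defined on the part of $M(a)$ in the cubes that contain $z$. We require $D_z - D_{z'} = \langle \xi_{z'} - \xi_z \rangle$ on any cube that contains both $z$ and $z'$. The derivative $dD$ and the condition $rD \in \Z^d$ do not depend on $z$. Developments are sections of an affine bundle, so they can be extended by partitions of unity.

\begin{lemma}\label{l.immersion}
One can assign to each configuration $a$ a development $D$ and a smooth function $h$ on $M(a)$ with the following properties.
\begin{itemize}
\item[{\rm (a)}] On each unit cube, $(D,h)$ is an immersion into $\R^{d+1}$ that depends only on the type of the tile.
\item[{\rm (b)}] Near the boundaries of the unit cubes, $h = 0$ and $dD$ is an orientation preserving isomorphism.
\item[{\rm (c)}] For leaves, $h = 0$ and $D_z(x)$ is the projection of $x - z$ to $\R^d$.
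\end{itemize}
\end{lemma}

\begin{proof}
We use two standard forms of the $h$-principle. Consider a map from a $d$-manifold to $\R^{d'}$, together with an injective bundle map from the tangent bundle to $\R^{d'}$ that equals the derivative near a closed subpolyhedron. Relative to a neighborhood of this subpolyhedron, the pair can be deformed to an immersion and its derivative
\begin{itemize}
\item on the whole manifold, if $d' > d$ \cite{H59};
\item near any given polyhedron of positive codimension, if $d' = d$ \cite[Theorem~7.2.1]{EM02}.
\end{itemize}

We treat the types of faces $e$ in order of increasing dimension. If $\dim e < n$, we construct near $M_e$ a development $D$ with invertible derivative, together with a homotopy of bundle isomorphisms from the framing to $dD \oplus \mathrm{id}$. By induction, both are given near $\partial M_e$. Extend the homotopy over $M_e$. We have $\dim M_e \le d-1$, and the Stiefel manifold of $k$-frames in $\R^n$ is $(d-1)$-connected. So we can continue the homotopy, keeping it stationary near $\partial M_e$, until it reaches the direct sum of an isomorphism $TM(a) \to \R^d$ and the identity of $\R^k$. Extend $D$ arbitrarily and apply the second form of the $h$-principle.

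If $\dim e = n$, we use instead that the Stiefel manifold of $(k-1)$-frames in $\R^n$ is $d$-connected. The same argument gives an injective bundle map $TM_e \to \R^{d+1}$ that equals $(dD,0)$ near $\partial M_e$. The first form of the $h$-principle produces $(D,h)$.

The types that occur in leaves are closed under passing to faces. For them we use the maps in (c). Their framings differ from the identity by positive diagonal matrices, and we use the linear homotopy.
\end{proof}

After adding one generic vector to all the maps $D_z$, we may assume that rational points are regular values of $D$ and are not attained on the boundaries of the cubes. For each type of tile, choose a smooth function $\sigma$ from the corresponding piece of $M(a)$ to $[0,1]$. We require that $\sigma$ vanishes near the boundary of the cube, and that $h = 0$ and $dD$ is an orientation preserving isomorphism on $\{\sigma < 1\}$. For the types occurring in leaves we take $\sigma = 0$.

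Let $V(a) = \{ x \in M(a) : rD(x) \in \Z^d \}$, and let $\sgn(x)$ be the sign of the Jacobian of $D$ at $x$. We label $x \in V(a)$ by
\begin{equation}\label{e.label}
\omega(x) = T^{r D_z(x)} \omega_z,
\end{equation}
where $z$ is the lexicographically first $X$-site of the cube containing $x$. For fixed $r$, using another $X$-site of this cube changes the label by an amount that tends to zero with $\varepsilon$.

The graph $W(a)$ has vertex set $\{ x \in V(a) : \sigma(x) < \frac12 \}$. We join $x$ to $x'$ if, for some $e \in E$, the point $x'$ is the endpoint of the $D$-lift of the segment $[0,e/r]$ that starts at $x$. This edge gets the coupling $\frac12 \big( f_e(\omega(x)) + f_{-e}(\omega(x')) \big)$. The vertices of degree less than $|E|$ in a unit cube $Q$ form a puncture $H_Q$, which lies near $\{\sigma = \frac12\}$.

All of the geometry comes from a finite list of compact pieces that is independent of $r$. We can therefore fix $K$ so that for large $r$ and small $\varepsilon$ the following holds. If $a$ is periodic with all periods at least $3$, then the quotient of $W(a)$ by the periods is a punctured lattice, and the collar of $H_Q$ is contained in $Q \cap \{\sigma > \frac14\}$. The collar is determined by the tile on $Q$. In particular, the tuning above defines phases on $W(a)$ for every $a$.

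\subsection{Counting the Zeros}

We now show that the excess of a puncture makes up for the missing part of the manifold.

\begin{lemma}\label{l.puncture}
If $K$ is sufficiently large, then for every tile there is an integer $\kappa$ such that, on a cube $Q$ carrying this tile,
$$
\E(H_Q) \approx \kappa + \sum_{x \in V(a) \cap Q, \; \sigma(x) \ge 1/2} \sgn(x) \, \varphi(\omega(x)).
$$
\end{lemma}

\begin{proof}
We may assume that $Q$ has an $X$-site. Let $z$ be the first one, and write $D = D_z$. Let $P = M(a) \cap Q \cap \{ \sigma > \frac1{16} \}$, and let $\mathbf{n}$ be the positive unit normal of the immersion $(D,h)$. It points vertically upward on $\{\sigma < 1\}$. For small $\lambda > 0$, the map
$$
\Phi(x,s) = (D(x),h(x)) + \lambda s \, \mathbf{n}(x)
$$
is a local diffeomorphism from $P \times (-2,3)$ to $\R^d \times \R$. We regard $s$ and $\sigma$ as functions on this space, and call the last coordinate of $\Phi$ the height.

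Choose heights $\tau_0 < \cdots < \tau_l$ such that all of $\Phi(P \times (-2,3))$ lies strictly between $\tau_0$ and $\tau_l$. We make the steps so small that a vertical segment of length $\tau_{j+1} - \tau_j$ can be lifted from any point with $\sigma \ge \frac18$ and $-1 \le s \le 2$, and that $s$ changes by less than $\frac1{10}$ along the lift. Such lifts preserve the condition $\sigma > \frac18$. We also require that no point of $P \times \{0\}$ with rational $D$ has one of the heights $\tau_j$. These choices do not depend on $r$.

Let $V_j$ be the set of points $y$ with $\sigma(y) > \frac18$, $-1 < s(y) < 2$, and $\Phi(y) = (v/r,\tau_j)$ for some $v \in \Z^d$. We label such a point by $T^v \omega_z$, and define edges and couplings on $V_j$ as for $W(a)$. Let $y^+$ be the point at height $\tau_{j+1}$ obtained from $y \in V_j$ by vertical lifting. Consider the graphs
$$
U_j = \{ y \in V_j : 0 < s(y), \; s(y) < 1 \}, \qquad U_j' = \{ y \in V_j : 0 < s(y^+), \; s(y) < 1 \}.
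$$
Note that $U_0$ and $U_l$ are empty.

Each of these graphs has up to three punctures: a \emph{lower} one, caused by the first inequality, an \emph{upper} one, caused by the second, and a \emph{rim} near $\sigma = \frac18$. On $\{\sigma < 1\}$ the function $s$ is constant at each height, so the lower and upper punctures lie in $\{ \sigma > \frac34 \}$. They lie in $\{|s| < \frac14\}$ and $\{|s-1| < \frac14\}$, respectively. For large $K$, all these graphs are therefore punctured lattices with at most $Kr^d$ vertices. We observe three things.
\begin{itemize}
\item The upper punctures of $U_j'$ and $U_j$ have the same collar.
\item The map $y \mapsto y^+$ identifies the lower puncture of $U_j'$ and its collar with those of $U_{j+1}$.
\item The rim is always a copy of one and the same puncture $H_0$. It is present in $U_j$ when $0 < \tau_j < \lambda$, and in $U_j'$ when $0 < \tau_{j+1}$ and $\tau_j < \lambda$. Thus it occurs once more among the $U_j'$ than among the $U_j$.
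\end{itemize}

The difference of the indicator functions of $U_j'$ and $U_j$ at $y$ is the signed number of times that the lift from $y$ to $y^+$ crosses $\{s = 0\}$. The crossing points belong to $V(a)$, and the sign of a crossing at $x$ is the sign of the vertical component of $\mathbf{n}(x)$, which is $\sgn(x)$. Labels are constant along vertical lifts. So if we add \eqref{e.count} over the $U_j'$ and subtract it for the $U_j$, we find that
$$
\sum_{x \in V(a) \cap Q, \; \sigma(x) > 1/8} \sgn(x) \, \varphi(\omega(x)) + \E(H_0)
$$
is an integer up to a negligible error. The subgraph $Q \cap \{ \frac18 < \sigma < \frac12 \}$ of $W(a)$ has the two punctures $H_0$ and $H_Q$. By \eqref{e.count}, the same is therefore true of
$$
\sum_{x \in V(a) \cap Q, \; 1/8 < \sigma(x) < 1/2} \varphi(\omega(x)) + \E(H_0) + \E(H_Q).
$$
The lemma follows by subtraction.
\end{proof}

For tiles with $\sigma = 0$, and for tiles that miss $M(a)$, we have $\kappa = 0$. With $Q_0 = [0,1]^n$, define
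\begin{equation}\label{e.Psi}
\Psi(a) = \sum_{x \in W(a) \cap Q_0} \Theta_x - \kappa(a|_{Q_0}).
\end{equation}
For any function $\Psi$ of configurations, we write $\Psi_z(a) = \Psi(a(\cdot + z))$.

\begin{defi}\label{d.density}
A bounded function $\Psi$ on the configurations of a simplicial complex is a \emph{quantized density} if it has the following properties.
\begin{itemize}
\item[{\rm (i)}] For every $j$, we have $|\Psi(a) - \Psi(a')| \le C_j L^{-j}$ whenever $a = a'$ on $[-L,L]^n$.
\item[{\rm (ii)}] If $a$ has periods $L_1,\ldots,L_n$ in the coordinate directions, then the sum of $\Psi_z(a)$ over a period cell is an integer.
\item[{\rm (iii)}] If $a$ and $a'$ are contiguous and differ at finitely many sites, then $\sum_z (\Psi_z(a) - \Psi_z(a')) = 0$.
\end{itemize}
\end{defi}

\begin{theorem}\label{t.quantized}
If $r$ is sufficiently large and $\varepsilon$ is sufficiently small in terms of $r$, then \eqref{e.Psi} is a quantized density.
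\end{theorem}

\begin{proof}
(i) Trigonometric polynomials of degree $L$ approximate $\chi$ within $C_j (\gamma L)^{-j}$. By Lemma~\ref{l.basic}(b),
\begin{equation}\label{e.tail}
|\Psi(a) - \Psi(a')| \le C_j r^d (\gamma L)^{-j} \quad \text{if } a = a' \text{ on } [-L,L]^n,
\end{equation}
with $C_j$ independent of $r$.

(ii) Let $\mathcal{S}$ be the sum over a period cell. Divide $W(a)$ by the periods $b_1 L_1, \ldots, b_n L_n$, where $b_i \in \{b,b+1\}$. As $b \to \infty$, the values of $\Theta_x$ in the quotient approach those in $W(a)$ faster than any power of $1/b$. Lemma~\ref{l.tuned}(a) shows that the distance from $b_1 \cdots b_n \mathcal{S}$ to $\Z$ tends to zero. The alternating sum of these $2^n$ numbers is $\mathcal{S}$, so $\mathcal{S} \in \Z$.

(iii) We may assume that $a$ and $a'$ differ only at the origin. Let $\Delta$ be the sum in question. Extend the restriction of $a$ to $[-L,L]^n$ by reflection to a configuration with periods $4L$, and change the value of this configuration to $a'(0)$ on $4L\Z^n$. By (ii), the sum over a period cell changes by an integer. By (i), this integer converges to $\Delta$ as $L \to \infty$. Thus $\Delta \in \Z$, and it suffices to prove that $|\Delta| < 1$.

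Lemmas~\ref{l.tuned}(b) and \ref{l.puncture} give
\begin{equation}\label{e.degree}
\Psi(a) \approx \sum_{x \in V(a) \cap Q_0} \sgn(x) \, \varphi(\omega(x)).
\end{equation}
This holds first in periodic quotients, and then for all $a$ by passing to the limit. In the sum defining $\Delta$, the terms with $|z| > \gamma^{-2}$ have a negligible total by \eqref{e.tail}. The number of remaining terms is bounded by a power of $r$, so we may apply \eqref{e.degree} to each of them. The right-hand side of \eqref{e.degree} depends only on the tile. Hence, with $B = [-1,1]^n$,
\begin{equation}\label{e.Delta}
\Delta \approx \sum_{x \in V(a) \cap B} \sgn(x) \, \varphi(\omega(x)) - \sum_{x \in V(a') \cap B} \sgn(x) \, \varphi(\omega(x)).
\end{equation}

The pair $(a,a')$ is a configuration on $\Z^n \times \{0,1\}$. The construction of $M(a)$, carried out in one more dimension, gives an oriented bordism in $B \times [0,1]$ from $M(a) \cap B$ to $M(a') \cap B$. It is a product near $\partial B$. Extend the two developments over the bordism, as a product near $\partial B$ and transversally to $r^{-1}\Z^d$. This can be done in a way that depends only on $r$ and the types involved. The set $\{rD \in \Z^d\}$ is then a compact one-manifold. Its arcs pair off the terms of \eqref{e.Delta} with opposite signs.

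Cut each arc into pieces, on each of which some fixed $X$-site has positive weight. The number of pieces does not depend on $\varepsilon$. The label \eqref{e.label} computed from that site is constant along the piece. When we pass to the next piece, it changes by an amount that tends to zero with $\varepsilon$. Since $\varphi$ is uniformly continuous, the right-hand side of \eqref{e.Delta} tends to zero as $\varepsilon \to 0$. This proves $|\Delta| < 1$.
\end{proof}

\section{The Mean of a Quantized Density}\label{s.densities}

This section is purely topological. Let $\Psi$ be a quantized density, and let $a$, $a'$ be contiguous. If we replace $a$ by $a'$ on a box, then (i) and (iii) show that
\begin{equation}\label{e.folner}
\sum_{z \in [1,L]^n} \big( \Psi_z(a) - \Psi_z(a') \big) = O(L^{n-1}).
\end{equation}
Thus contiguous stationary random configurations have the same mean $\EE \Psi$.

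Multilinear interpolation turns a tile $t$ into a map $[0,1]^n \to Y$. Together with the projection $[0,1]^n \to \T^n$, it gives a singular cube in $Y \times \T^n$. If $Y$ is finite, the law $v$ of the tile $a|_{Q_0}$ of a stationary configuration is thus a real singular chain. By stationarity it is a cycle, and we denote its class by $[v] \in H_n(Y \times \T^n,\R)$.

\begin{theorem}\label{t.density}
Let $Y$ be a finite connected simplicial complex. Suppose that, for $1 \le j \le n$, the group $m H_j(Y,\Z)$ is contained in the image of the Hurewicz map. Then for every quantized density $\Psi$, there is a class $c \in H^n(Y \times \T^n,\Z)$ such that
$$
m \, \EE \Psi = \langle c, [v] \rangle
$$
for every stationary random configuration.
\end{theorem}

\begin{proof}
\emph{Step 1. A description of the homology of $Y$.} Let $C_j$ be the free abelian group on the maps from $\{0,1\}^j$ to the vertices of $Y$ whose image is a simplex. Let $\partial_i^0$ and $\partial_i^1$ be the face operators. Let $\mathcal{Z}_j \subseteq C_j$ consist of the chains all of whose faces vanish. Let $\mathcal{B}_j \subseteq \mathcal{Z}_j$ consist of the chains $\partial_{j+1}^1 g'$, where all other faces of $g' \in C_{j+1}$ vanish. Then
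$$
\mathcal{Z}_j / \mathcal{B}_j \cong H_j(Y,\Z).
$$
We recall why; compare \cite{BH03}. The complex $C_*$ modulo degenerate cubes computes $H_*(Y,\Z)$, since it is acyclic when $Y$ is a single simplex and it is compatible with unions and intersections. It is isomorphic to the subcomplex $\bigcap_i \ker \partial_i^0$. After a shift of degree, the latter is an augmented simplicial abelian group. Its faces are the $\partial_i^1$, and its degeneracies are induced by $(x_i,x_{i+1}) \mapsto \min(x_i,x_{i+1})$. The claim is then the normalization theorem \cite[Theorem~8.3.8]{W94}.

\emph{Step 2. Homomorphisms on homology.} Fix $S \subseteq \{1,\ldots,n\}$ with $|S| = j$. Let $\cl(x) = \min(\max(x,0),1)$, acting coordinatewise. A $j$-cube $t$ defines the configuration $\hat t(z) = t(\cl(z_S))$, where $z_S = (z_i)_{i \in S}$. We extend $\Psi_z(\hat t)$ linearly to chains, and for $g \in \mathcal{Z}_j$ we put
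$$
\beta_S(g) = \sum_{z \in \Z^S} \Psi_z(\hat g).
$$
Within distance $|z|/2$ of a distant point $z \in \Z^S$, the configuration $\hat t$ is determined by a single face of $t$. Since the faces of $g$ vanish, (i) shows that the terms decay faster than any power of $|z|$.

We claim that $\beta_S$ vanishes on $\mathcal{B}_j$. Let $g = \partial_{j+1}^1 g'$ as in Step~1. For a $(j+1)$-cube $t$, the configurations
$$
t_L(z) = t \big( \cl(z_S), 1_{\{|z_S| \le L\}} \big), \qquad t_*(z) = t \big( \cl(z_S), 0 \big)
$$
are contiguous. They are constant in the directions outside $S$. Applying (iii) on a box that is very long in those directions, we get
$$
\sum_{z \in \Z^S} \big( \Psi_z(t_L) - \Psi_z(t_*) \big) = 0.
$$
Add these identities with the coefficients of $g'$. The terms with $t_*$ cancel, because $\partial^0_{j+1} g' = 0$. The terms with $t_L$ and $|z| > L/2$ cancel up to rapidly decaying errors, because the side faces of $g'$ vanish. The remaining terms converge to $\beta_S(g)$ as $L \to \infty$. Hence $\beta_S(g) = 0$, and $\beta_S$ is a homomorphism $H_j(Y,\Z) \to \R$.

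\emph{Step 3. A formula for the mean.} Let $a$ be stationary. For positive integers $\lambda_1,\ldots,\lambda_n$, consider the stretched configuration
$$
z \mapsto a \big( \lceil z_1/\lambda_1 \rceil, \ldots, \lceil z_n/\lambda_n \rceil \big).
$$
Let $\mathcal{G}(\lambda_1,\ldots,\lambda_n)$ be the expected sum of $\Psi_z$ for this configuration over a box with sides $\lambda_1, \ldots, \lambda_n$. We claim that $\mathcal{G}$ is affine in each variable.

Fix all variables except $\lambda = \lambda_i$. On each block of $L\lambda$ consecutive integers, the function $\lceil x/\lambda \rceil$ makes $L$ unit steps. Move these steps to the beginning of the block, one position at a time and simultaneously in all blocks. Each move replaces the configuration by a contiguous one, so the mean is unchanged by \eqref{e.folner}. At the end, each block consists of $L$ layers that are not stretched in direction $i$, followed by $L(\lambda - 1)$ identical layers. Letting $L \to \infty$ and using (i), we see that $\mathcal{G} = A + (\lambda - 1) A'$ with $A$ and $A'$ independent of $\lambda$. This proves the claim.

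Let $P_i$ be the operator on chains of tiles that replaces a tile by its face $\partial_i^0$, extended as a constant in direction $i$. Then
$$
v = \sum_S v_S, \qquad v_S = \prod_{i \in S} (1 - P_i) \prod_{i \notin S} P_i \, v.
$$
Stationarity gives $\partial_i^0 v = \partial_i^1 v$ for every $i$. Thus $v_S$ is constant in the directions outside $S$, and all its faces in the directions in $S$ vanish. We may regard it as an element of $\mathcal{Z}_{|S|} \otimes \R$.

Now take all $\lambda_i$ equal to $\lambda$, and sum over the box $(-\lambda/2,\lambda/2]^n$. On $(-\lambda,\lambda]^n$, the stretched configuration equals $\hat t$ with $t = a|_{Q_0}$. By (i) and Step~2,
$$
\mathcal{G}(\lambda,\ldots,\lambda) = \sum_S \lambda^{n-|S|} \beta_S(v_S) + o(1) \quad \text{as } \lambda \to \infty.
$$
The left-hand side is a polynomial in $\lambda$, so the error term vanishes identically. Setting $\lambda = 1$ gives
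\begin{equation}\label{e.formula}
\EE \Psi = \sum_S \beta_S(v_S).
\end{equation}
Since the faces of $v_S$ in the directions in $S$ vanish, we may contract these directions in the factor $\T^n$ without changing its homology class. It follows that the classes $[v_S] \in H_{|S|}(Y,\R)$ are, up to sign, the K\"unneth components of $[v]$.

\emph{Step 4. Integrality.} Applying (ii) to a constant configuration shows that $\beta_\emptyset$ takes integer values. Let $|S| = j \ge 1$ and $g \in H_j(Y,\Z)$. The class $mg$ is represented by a map $S^j \to Y$. By simplicial approximation, it is represented by a configuration on $\Z^S$ that is constant outside a finite set. Repeat this configuration with a large period $L$, and extend it as a constant in the other directions. Let $v$ be the law of the tile under a uniformly random translation. The only K\"unneth components of $L^j [v]$ are $mg$ and $L^j$ times the class of a point. By \eqref{e.formula} and (ii), we obtain $m \beta_S(g) \in \Z$.

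By the universal coefficient theorem, each $m\beta_S$ is given by an integral cohomology class on $Y$. Let $c$ be the sum, with the appropriate signs, of the products of these classes with the classes $\prod_{i \notin S} dx_i$ on $\T^n$. The theorem now follows from \eqref{e.formula}.
\end{proof}

\section{Gap Labeling and Applications}\label{s.labels}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $\theta_0 = \theta$, let $q \in \{3,4\}$, and choose $r$ and $\varepsilon$ as in Theorem~\ref{t.quantized}. Let
$$
\Omega' = \Omega \times (\Z/q)^d \times (\Z/4)^k,
$$
equipped with the product of $\PP$ and the uniform measures. Let $(z,z') \in \Z^n$ act on it by $T^{rz}$ and by translations. Then the leaf \eqref{e.leaf} is a stationary random configuration $a$. The system $W(a)$ consists of exact copies of our Ising model on $\Z^d$, with no punctures. A fraction $4^{-k}$ of the unit cubes meets $M(a)$, and each of these contains $r^d$ vertices. At each vertex, $\Theta_x = \varphi(\omega(x))$. By \eqref{e.mean},
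\begin{equation}\label{e.leafmean}
\EE \Psi(a) = 4^{-k} r^d N(\theta_0).
\end{equation}

Let $\Omega_0 \subset \Omega$ be a finite $\delta$-dense set. Let $X_0$ be the full subcomplex of $X$ on $\Omega_0 \times (\Z/q)^d$, and put $Y_0 = (X_0 \sqcup \{\infty\}) * \Sigma$. Replace each point $T^{rz}\omega$ in \eqref{e.leaf} by a nearest point of $\Omega_0$, chosen measurably. For small $\delta$, this gives a stationary configuration $a_0$ with values in $Y_0$ that is contiguous to $a$. By \eqref{e.folner}, $\EE \Psi(a_0) = \EE \Psi(a)$.

We check that Theorem~\ref{t.density} applies to $Y_0$ with $m = m_d$. The complex $Y_0$ is homotopy equivalent to the $k$-fold suspension of $X_0 \sqcup \{\infty\}$, so it is $(k-1)$-connected. Since $n \le 2k-2$, the Freudenthal suspension theorem identifies its Hurewicz map in degree $k+i \le n$ with the map
$$
\Omega_i^{\mathrm{fr}}(X_0) \to H_i(X_0,\Z), \quad 0 \le i \le d,
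$$
from framed bordism to homology. For $i \le 3$ this map is onto. Indeed, every class is represented by a closed oriented manifold \cite{T54}, and such manifolds of dimension at most $3$ are stably parallelizable. In general, its image consists of the classes that survive in the Atiyah-Hirzebruch spectral sequence. The successive differentials on these classes take values in groups annihilated by the orders of $\pi_1^s, \ldots, \pi_{i-1}^s$. So the image contains $m_d H_i(X_0,\Z)$.

We conclude that
\begin{equation}\label{e.pairing}
m_d \, 4^{-k} r^d N(\theta_0) = \langle c,[v] \rangle
\end{equation}
for some $c \in H^n(Y_0 \times \T^n,\Z)$, where $v$ is the law of the tile of $a_0$.

It remains to express the right-hand side in terms of $\Omega$. Choose a partition of unity on $\Omega$ subordinate to the balls of radius $2\delta$ about the points of $\Omega_0$. In \eqref{e.leaf}, replace each vertex $(T^{rz}\omega, \xi + z)$ by the corresponding convex combination of vertices of $X_0$, and interpolate multilinearly. Together with the projection to $\T^n$, this defines a continuous map $\pi : \widehat{\Omega'} \to Y_0 \times \T^n$. If $\delta$ is small, the $Y_0$-component of $\pi$ and the interpolation of $a_0$ send each unit cube into a common simplex. They are therefore linearly homotopic along orbits. We represent $c$ by a closed form on a neighborhood of $Y_0 \times \T^n$ in a Euclidean space, apply Stokes' theorem to the homotopy, and average. The side terms cancel by stationarity. This gives
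$$
\langle c,[v] \rangle = \mathfrak{A}'(\pi^* c),
$$
where $\mathfrak{A}'$ is the asymptotic cycle of $\Omega'$.

The space $\widehat{\Omega'}$ is the product of a $k$-torus and the finite cover $(\Omega \times \R^d)/qr\Z^d$ of $\widehat\Omega$. Integration over the torus, followed by the transfer of the cover, maps $\check H^n(\widehat{\Omega'},\Z)$ to $\check H^d(\widehat\Omega,\Z)$. Its composition with $\mathfrak{A}$ is $q^d 4^k \mathfrak{A}'$. Hence $q^d 4^k \langle c,[v] \rangle \in \mathfrak{M}$, and \eqref{e.pairing} yields
$$
(qr)^d \, m_d \, N(\theta_0) \in \mathfrak{M}.
$$
We use this once with $q = 3$ and $r$ a large power of $3$, and once with $q = 4$ and $r$ a large power of $2$. The two factors $(qr)^d$ are coprime, so $m_d N(\theta_0) \in \mathfrak{M}$.
\end{proof}

\begin{remark}
The factor $m_d$ enters only through the possible failure of integral homology classes to be represented by framed manifolds. The construction of the quantized density in Section~\ref{s.manifolds} involves no loss in any dimension.
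\end{remark}

The other two results stated in Section~\ref{s.intro} now follow quickly.

\begin{proof}[Proof of Corollary~\ref{c.tilings}]
By Sadun and Williams \cite{SW03}, the tiles can be deformed and rescaled, without changing the combinatorics of the tiling, so that all vertices lie in $\Z^d$. Recording at each site its position in the surrounding tiles, we obtain a strictly ergodic subshift $\Omega$. Let $\varrho$ be the density of the vertices in $\Z^d$. Every clopen subset of $\Omega$ is a finite disjoint union of translates of sets defined by a patch around a vertex. So $\mathfrak{M}$ is $\varrho$ times the group generated by the patch frequencies per vertex.

Put uncoupled spins on the sites that are not vertices. If $\nu_0$ is the distribution of zeros for the tiling, then $\nu = \varrho \nu_0 + (1-\varrho)\delta_{-1}$. Theorem~\ref{t.main} now gives the claim for $\theta \in (0,\pi)$. The remaining cases follow from the symmetry of $\nu_0$ and the fact that gaps are open.
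\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.sharp}]
(a) Let $\theta_0 = \theta$. If $f$ is perturbed by at most $\eta$, then all vertices of $\Z^d$ remain regular. Applying \eqref{e.decay} in large boxes, we see that the perturbed local measures vanish on the interior of $I'$. By \eqref{e.mean} and Lemma~\ref{l.basic}(b), the label varies continuously along the segment from $f$ to the perturbed function. It lies in the countable set $m_d^{-1} \mathfrak{M}$, so it is constant.

(b) Let $e_1$ be the first coordinate vector. Since $T^{e_1}$ has no fixed points, $\mathfrak{M}$ is generated by the measures of the non-empty clopen sets $U$ with $U \cap T^{e_1} U = \emptyset$. Given such a set, let $f_{e_1}$ be its indicator function, let $f_{-e_1} = f_{e_1} \circ T^{-e_1}$, and let all other $f_e$ vanish. The model splits into isolated spins and pairs of spins, the latter with density $\PP(U)$. An isolated spin has its zero at $-1$. A pair has the zeros $e^{\pm i\theta_1}$, where $\theta_1 \in (0,\pi)$ and $\cos \theta_1 = -e^{-2}$. Thus $N(\theta) = \PP(U)$ for $\theta_1 < \theta < \pi$. By (a), this is still a gap label after a small positive constant is added to all nearest-neighbor couplings.
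\end{proof}

\end{document}
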